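\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\M{\mathbb M}
\def\S{\mathscr S}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The $L^1$ Inequalities between Singular Integral Operators of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when one system $B$ of homogeneous singular integrals of order $\nu\in\R$ is dominated in $L^1$ by another system $A$. From the symbol of $A$ we compute a projection $\Pi$ in finitely many steps, and we prove that $A$ dominates $B$ if and only if $\Pi A$ dominates $B-LA$ for some constant matrix $L$. Under a regularity condition on $\Pi A$, which holds for all rotation invariant systems and all real-analytic systems in the plane, the dominated operators are exactly $LA+M\Pi A$, where $M$ is any order-zero homogeneous singular integral. Every such inequality is thus the sum of a linear identity and a Hardy space estimate. Ornstein's non-inequality and Uchiyama's characterization of $H^1$ are the extreme cases. As applications, we show that polynomials in $n-1$ of the Riesz transforms satisfy only trivial $L^1$ inequalities, that the Fefferman--Stein decomposition of $BMO$ cannot in general be made with a gradient field, and that the same criterion governs pseudodifferential operators.
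\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to determine which estimates of the form
\begin{equation}\label{main}
\|B(D)u\|_{L^1(\R^n)}\le C\|A(D)u\|_{L^1(\R^n)}
\end{equation}
are true. Here $A$ and $B$ are matrix symbols that are smooth away from the origin and homogeneous of the same degree $\nu$. The operators are hyper-singular for $\nu>0$, fractional integrals for $\nu<0$, and Calder\'on--Zygmund operators for $\nu=0$.

Chaffee, Hart, and Oliveira \cite{CHO} developed a calculus for singular integrals of all orders, with necessary and sufficient conditions for boundedness on Sobolev, Besov, and Triebel--Lizorkin spaces. On such spaces, domination between our operators is a matter of division. If $A$ has constant rank and $|B(\xi)z|\lesssim|A(\xi)z|$, then $B=MA$ with $M$ of order zero, and $M(D)$ is bounded. This argument is not available on $L^1$, where two opposite phenomena have long been known.

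The first is rigidity. Ornstein \cite{O} proved that, for homogeneous differential operators, \eqref{main} holds only if $B=LA$ for a constant matrix $L$. Bonami and Poornima \cite{BP} deduced that homogeneous multipliers of $\dot W^{1,1}$ are constant. Conti, Faraco, and Maggi \cite{CFM} connected these results with rank-one convexity. Kirchheim and Kristensen \cite{KK} derived Ornstein's theorem for systems from a convexity property of one-homogeneous functions, and anisotropic versions appear in \cite{KSW}.

The second is self-improvement. By Fefferman and Stein \cite{FS}, a function and its Riesz transforms together dominate every order-zero operator in our class. Uchiyama \cite{U} proved that scalar multipliers $\theta=(\theta_1,\dots,\theta_N)$ characterize $H^1$ whenever $\theta(\xi)$ and $\theta(-\xi)$ are linearly independent for all $\xi$. Janson \cite{J} had shown that such a condition is necessary. Systems that violate it have been studied through the singular measures they admit; see \cite{AW}. But the failure of Uchiyama's condition only says that \emph{some} $B$ is not dominated. We know of no earlier result that determines which ones are, for general systems between the two extremes.

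Our first goal is a reduction that holds for all systems. Look for real vectors in the closure of the union of the ranges of $A(\xi)$, project them away, and repeat until none are left. This produces a constant projection $\Pi$. Theorem \ref{t:reduction} says that \eqref{main} implies
\[
\|(B-LA)(D)u\|_{L^1}\le C\|\Pi A(D)u\|_{L^1}
\]
for some constant matrix $L$, with the same $C$. So the components that were projected away give no help, apart from controlling themselves. The proof uses a quasiconvex envelope and its monotonicity along a ray, an idea that we take from \cite{KK}. The argument there needs the real directions to span the whole space. Here they need not, and removing them creates new ones. Our contribution is to show that the inequality itself passes to the quotient, so that the step can be iterated.

Our second goal is to show that the remaining components belong to $H^1$. This requires a version of Uchiyama's theorem for vector bundles, and later for variable coefficients. We give a short direct proof in Theorem \ref{t:hardy}. It measures the loss in Jensen's inequality from one scale to the next, a device familiar from the martingale arguments of Janson \cite{J} and Bourgain \cite{Bo} and from Stolyarov's work \cite{Sto}.

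Together these give our main result, Theorem \ref{t:main}. If $\Pi A$ is regular, for instance of constant rank, then \eqref{main} holds if and only if
\[
B(\xi)=LA(\xi)+M(\xi)\Pi A(\xi)
\]
with $L$ constant and $M$ homogeneous of order zero. Ornstein's theorem is the case $\Pi A=0$, and Uchiyama's is the case $\Pi A=A$. The regularity hypothesis is automatic for rotation invariant systems and for real-analytic systems in the plane. It cannot simply be dropped (Remark \ref{r:sharp}). When it fails, we obtain the reduction but not a classification.

Section 2 fixes notation. Section 3 shows how to remove one real direction, and Section 4 contains the reduction. The Hardy space estimate is proved in Section 5 and the classification in Section 6. Section 7 gives applications to Riesz transforms, to $BMO$, and to operators of non-convolution type.

\section{Preliminaries, Definitions, and Notation}

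Throughout, $n\ge2$ and $|\cdot|$ is the Euclidean norm. Let $\S_0$ be the space of Schwartz functions on $\R^n$, with values in a real Euclidean space, whose Fourier transforms have compact support in $\R^n\setminus\{0\}$. The Riesz transform $R_l$ has symbol $-i\xi_l/|\xi|$, and $|\nabla|^s$ has symbol $|\xi|^s$. For a real unit vector $v$, let $\pi_v$ be the orthogonal projection onto $v^\perp$. Real matrices act on complex vectors by complex linearity.

\begin{definition}
A \emph{system of order $\nu$} is a smooth map $A:\R^n\setminus\{0\}\to\C^{N\times k}$ such that $A(t\xi)=t^\nu A(\xi)$ for $t>0$ and $A(-\xi)=\overline{A(\xi)}$. For systems $A$ and $B$ with the same $\nu$ and $k$, we write $B\prec A$ if \eqref{main} holds for some $C$ and all $\R^k$-valued $u\in\S_0$. We call $A$ \emph{rigid} if $B\prec A$ implies $B=LA$ for a constant real matrix $L$.
\end{definition}

The symmetry condition says that $A(D)$ preserves real functions. Complex operators are covered by Remark \ref{r:complex}. Substituting $|\nabla|^{-\nu}u$ for $u$, we may take $\nu=0$ in every proof.

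\begin{definition}
The \emph{wave cone} of $A$ is
\[
\Lambda(A)=\R^N\cap\overline{\bigcup_{\xi\neq0}\Ran A(\xi)},
\]
with the closure taken in $\C^N$. Set $W_0=\{0\}$. Given $W_j\subset\R^N$, let $\Pi_j$ be the orthogonal projection onto $W_j^\perp$, and put
\[
W_{j+1}=W_j+\operatorname{span}\Lambda(\Pi_jA).
\]
These spaces stabilize after at most $N$ steps. Let $\Pi$ be the final projection. We call $\Pi A$ the \emph{reduced system}. Since $\Lambda(\Pi_jA)\subset W_j^\perp$, we have $\Lambda(\Pi A)=\{0\}$.
\end{definition}

For example, if $A=(1,R_1,\dots,R_1^m)$, each step removes the first remaining coordinate. It takes $m+1$ steps to reach $\Pi A=0$.

\begin{definition}
A system $E$ is \emph{regular} if near each point of $S^{n-1}$ there are smooth local coordinates $\theta$ in which $E=U\Sigma V$. Here $U$ and $V$ are smooth and invertible, and $\Sigma$ is a rectangular diagonal matrix whose diagonal entries are monomials $\theta^\alpha$ or zero.
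\end{definition}

Systems of constant rank are regular, with diagonal entries $1$ and $0$. When $n=2$, all real-analytic systems are regular, by the Smith normal form over the ring of convergent power series in one variable.

\begin{lemma}\label{l:regular}
Let $E$ be a regular system of order $\nu$.
\begin{enumerate}
\item There is a system $Q$ of order zero with $QE=0$ and $\ker Q(\xi)\cap\R^N\subset\Lambda(E)$ for all $\xi$.
\item If $B$ has order $\nu$ and $|B(\xi)z|\lesssim|E(\xi)z|$ for all $\xi$ and $z\in\C^k$, then $B=ME$ for a system $M$ of order zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally, let $Q$ be the orthogonal projection whose kernel is spanned by the columns of $U$ that correspond to nonzero monomials. On a dense set this kernel is $\Ran E(\xi)$. Hence the local definitions agree, and (1) follows by continuity.

In (2), each column of $BV^{-1}$ is bounded by a multiple of the modulus of the corresponding monomial, or vanishes if there is none. By Taylor's formula, applied one variable at a time, it is smoothly divisible by that monomial. So $B=ME$ locally. Patch these together with a partition of unity, extend by homogeneity, and average $M(\xi)$ with $\overline{M(-\xi)}$.
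\end{proof}

Let $P_t$ be the Poisson kernel, so that $\widehat{P_t}(\xi)=e^{-t|\xi|}$. Let $\Delta_j$ have symbol $\widehat\psi(2^{-j}\xi)$, where these functions form a smooth radial dyadic partition of unity. We use the atomic decomposition of $H^1$, its duality with $BMO$, the boundedness of order-zero systems on $H^1$, and the equivalences
\begin{equation}\label{H1}
\|h\|_{H^1}\approx\|h\|_{L^1}+\sum_{l=1}^n\|R_lh\|_{L^1}\approx\Big\|\Big(\sum_j|\Delta_jh|^2\Big)^{1/2}\Big\|_{L^1}.
\end{equation}
See \cite{FS,St,Tr} for these facts.

An almost periodic function is a uniform limit of trigonometric polynomials with arbitrary real frequencies. We denote its mean value by $\M$. Continuous functions of almost periodic functions are almost periodic. If $g$ and $H$ are almost periodic on $\R^n$ and $\R^{2n}$, and $\chi$ is a Schwartz function with integral $1$, then
\begin{equation}\label{means}
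\begin{aligned}
\lim_{\epsilon\to0}\epsilon^n\int\chi(\epsilon x)g(x)\,dx&=\M g,\\
\lim_{\lambda\to\infty}\M_xH(x,\lambda x)&=\M_x\M_yH(x,y).
\end{aligned}
\end{equation}
Both identities are immediate for exponentials and extend by uniform approximation.

\section{Removing a Direction of the Wave Cone}

In this section $G$ is a system of order zero with $d$ rows. The function $F:\R^d\to\R$ is positively one-homogeneous and Lipschitz with constant $\Gamma$. We call $F$ \emph{$G$-positive} if $\int F(G(D)u)\,dx\ge0$ for all $u\in\S_0$. Let $\mathcal T(G)$ be the real vector space of finite sums
\[
\phi(x)=\re\sum_jG(\xi_j)z_je^{i\xi_j\cdot x},\qquad \xi_j\ne0,\quad z_j\in\C^k.
\]
We begin with a transference lemma in the style of de Leeuw \cite{dL}.

\begin{lemma}\label{l:transfer}
$F$ is $G$-positive if and only if $\M F(\phi)\ge0$ for all $\phi\in\mathcal T(G)$.
\end{lemma}

\begin{proof}
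Let $\chi\ge0$ be a Schwartz function with integral $1$ and compact spectrum. Given $\phi$ as above, put $u_\epsilon=\chi(\epsilon x)\re\sum z_je^{i\xi_j\cdot x}$, which lies in $\S_0$ for small $\epsilon$. Then
\[
G(D)u_\epsilon=\chi(\epsilon x)\phi(x)+\re\sum_je^{i\xi_j\cdot x}r_{j,\epsilon}(\epsilon x),
\]
where $\widehat r_{j,\epsilon}(\eta)=(G(\xi_j+\epsilon\eta)-G(\xi_j))z_j\widehat\chi(\eta)$ tends to zero in the Schwartz topology. By homogeneity of $F$ and \eqref{means}, $\epsilon^n\int F(G(D)u_\epsilon)\to\M F(\phi)$. This proves one implication.

For the other, let $h=G(D)u$ and $h^R(x)=\sum_{m\in\Z^n}h(x+Rm)$. Poisson summation shows that $h^R\in\mathcal T(G)$, and
\[
R^n\M F(h^R)=\int_{[-R/2,R/2]^n}F(h^R)\,dx\longrightarrow\int_{\R^n}F(h)\,dx.\qedhere
\]
\end{proof}

Suppose that $F$ is $G$-positive, and define
\[
\Phi(p)=\inf_{\phi\in\mathcal T(G)}\M F(p+\phi),\qquad p\in\R^d.
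\]
Lemma \ref{l:transfer} gives $\Phi(0)=0$. Hence $\Phi$ is finite, $\Gamma$-Lipschitz, and positively one-homogeneous, and $\Phi\le F$.

\begin{lemma}\label{l:envelope}
For all $p\in\R^d$ and $\phi\in\mathcal T(G)$,
\begin{equation}\label{qc}
\Phi(p)\le\M\Phi(p+\phi).
\end{equation}
If $a\in\Lambda(G)$, then $t\mapsto\Phi(p+ta)$ is convex on $\R$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the compactly supported probability measure on $\R^d$ such that $\int f\,d\sigma=\M f(p+\phi)$ for continuous $f$. Fix $\epsilon>0$. Partition the support of $\sigma$ into finitely many Borel sets $U_l$ of diameter less than $\epsilon$. Choose $p_l\in U_l$ and $\phi_l\in\mathcal T(G)$ with $\M F(p_l+\phi_l)\le\Phi(p_l)+\epsilon$. Then choose real polynomials $q_l$ on $\R^d$ with
\[
\sum_l\|q_l-1_{U_l}\|_{L^1(\sigma)}\|\phi_l\|_{L^\infty}<\epsilon.
\]
Each $q_l(p+\phi)$ is a real trigonometric polynomial. Therefore
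\[
\Psi_\lambda(x)=\sum_lq_l(p+\phi(x))\,\phi_l(\lambda x)
\]
is a finite sum of terms $\re\big(G(\xi)ze^{i(\lambda\xi+\eta)\cdot x}\big)$, where $\xi\neq0$, $\eta$, and $z$ do not depend on $\lambda$. Replacing $G(\xi)$ by $G(\lambda\xi+\eta)=G(\xi+\eta/\lambda)$ gives an element of $\mathcal T(G)$, and changes $\Psi_\lambda$ by $o(1)$ uniformly as $\lambda\to\infty$. By \eqref{means},
\begin{align*}
\Phi(p)&\le\lim_{\lambda\to\infty}\M F(p+\phi+\Psi_\lambda)
=\int\M_yF\Big(s+\sum_lq_l(s)\phi_l(y)\Big)d\sigma(s)\\
&\le\sum_l\int_{U_l}\M F(s+\phi_l)\,d\sigma(s)+\Gamma\epsilon
\le\int\Phi\,d\sigma+(3\Gamma+1)\epsilon.
\end{align*}
This proves \eqref{qc}.

Now suppose that $G(\xi_j)z_j\to a\in\R^d$. Apply \eqref{qc} to $r\re(G(\xi_j)z_je^{i\xi_j\cdot x})$ and let $j\to\infty$. For $f(t)=\Phi(p+ta)$ we obtain
\[
f(t)\le\frac1{2\pi}\int_0^{2\pi}f(t+r\cos\theta)\,d\theta,\qquad t\in\R,\ r>0.
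\]
Thus $f(\re\zeta)$ is subharmonic in $\zeta\in\C$, so $f$ is convex.
\end{proof}

\begin{theorem}\label{t:remove}
Let $F$ be $G$-positive, let $a\in\Lambda(G)$, and let $\ell$ be a linear functional on $\R^d$. Put $Sp=p-\ell(p)a$. Then $F$ is $SG$-positive.
\end{theorem}

\begin{proof}
The function $g_p(t)=\Phi(p+ta)-t\Phi(a)$ is convex on $\R$. For $t\ge0$ it equals $\Phi(p+ta)-\Phi(ta)$, which is at most $\Gamma|p|$. Hence $g_p$ is nonincreasing.

Let $\phi\in\mathcal T(G)$ and fix $t\ge\|\ell(\phi)\|_{L^\infty}$. Then
\[
g_{\phi(x)}(t)\le g_{\phi(x)}\big(-\ell(\phi(x))\big)=\Phi(S\phi(x))+\ell(\phi(x))\Phi(a).
\]
The left side has nonnegative mean, by \eqref{qc} at the point $ta$. The last term has mean zero. Therefore $0\le\M\Phi(S\phi)\le\M F(S\phi)$. Since $\mathcal T(SG)=S\mathcal T(G)$, Lemma \ref{l:transfer} completes the proof.
\end{proof}

\section{Passage to the Reduced System}

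We first record a pointwise consequence of \eqref{main}. It says that $F(h,g)=C|h|-|g|$ is $G$-positive for the stacked system $G=(A,B)$. For a complex vector $w$, the mean of $|\re(we^{i\theta})|$ lies between $|w|/2$ and $|w|$. Lemma \ref{l:transfer}, applied to a single frequency, therefore gives
\begin{equation}\label{pointwise}
|B(\xi)z|\le2C|A(\xi)z|.
\end{equation}

\begin{theorem}\label{t:reduction}
Let $A$ and $B$ be any systems of order $\nu$ satisfying \eqref{main}. There is a real matrix $L$ with $\|L\|\le2C\sqrt N$ such that
\begin{equation}\label{reduced}
\|(B-LA)(D)u\|_{L^1}\le C\|\Pi A(D)u\|_{L^1},\qquad u\in\S_0.
\end{equation}
If $\|B(D)u\|_{H^1}\lesssim\|A(D)u\|_{L^1}$, then $\|B(D)u\|_{H^1}\lesssim\|\Pi A(D)u\|_{L^1}$.

In particular, $B\prec A$ if and only if $B-LA\prec\Pi A$ for some $L$, and $A$ is rigid whenever $\Pi A=0$.
\end{theorem}

\begin{proof}
Let $v\in\Lambda(A)$ be a unit vector, and choose $\xi_j\in S^{n-1}$ and $z_j$ with $A(\xi_j)z_j\to v$. By \eqref{pointwise}, along a subsequence $\xi_j\to\xi$ and $B(\xi_j)z_j\to w$, where $|w|\le2C$.

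We claim that $w$ is real. Let $q$ be a complex polynomial in one variable with $q(0)=0$. Since $G=(A,B)$ is constant on rays, $\re\big(G(\xi_j)z_j\,q(e^{i\xi_j\cdot x})\big)$ lies in $\mathcal T(G)$. Lemma \ref{l:transfer} and a passage to the limit give $\|\re(wq)\|_{L^1(\T)}\le C\|\re q\|_{L^1(\T)}$. Hence
\[
|\im w|\,\|\im q\|_{L^1(\T)}\le3C\|\re q\|_{L^1(\T)}.
\]
The conjugate function is unbounded on $L^1(\T)$, so $\im w=0$.

It follows that $(v,w)\in\Lambda(G)$. Theorem \ref{t:remove}, with $a=(v,w)$ and $\ell(h,g)=v\cdot h$, yields
\begin{equation}\label{onestep}
\|(B-wv^TA)(D)u\|_{L^1}\le C\|\pi_vA(D)u\|_{L^1}.
\end{equation}
This is again an inequality of the form \eqref{main}, with the same constant, so the step can be repeated.

Suppose we have removed a subspace $X$ with $W_j\subset X\subsetneq W_{j+1}$, and let $\Pi'$ be the projection onto $X^\perp$. Some $a\in\Lambda(\Pi_jA)$ is not in $X$. Since $\Pi'\Pi_j=\Pi'$, the vector $v=\Pi'a/|\Pi'a|$ belongs to $\Lambda(\Pi'A)\cap W_{j+1}$. Removing it replaces $X$ by $X+\R v$. After at most $N$ steps we reach \eqref{reduced}, with $L=\sum_lw_lv_l^T$. The $v_l$ are orthonormal and $|w_l|\le2C$, which gives the bound for $L$.

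For the $H^1$ statement, use \eqref{H1} and apply the same argument to $\widetilde B=(B,R_1B,\dots,R_nB)$. The limit vector in the first step has the form $(w,-i\xi_1w,\dots,-i\xi_nw)$, where $\xi_1,\dots,\xi_n$ now denote the coordinates of the unit vector $\xi$. It is real, so $w=0$. Thus \eqref{onestep} leaves $\widetilde B$ unchanged, and the same happens at every later step.
\end{proof}

\section{Hardy Space Estimates}

We now show that a system without real directions controls its own $H^1$ norm. Define $\mathcal Nh=\sup_{t>0}P_t*|P_t*h|$.

\begin{lemma}\label{l:maximal}
$\|\mathcal Nh\|_{L^1}\lesssim\|h\|_{H^1}$.
\end{lemma}

\begin{proof}
By sublinearity and translation invariance, it suffices to consider an atom $a$. Thus $a$ has mean zero, is supported in $B(0,r)$, and satisfies $|a|\le|B(0,r)|^{-1}$. The same pointwise bound holds for $\mathcal Na$. Let $|x|>2r$. If $t\le r$, then
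\[
P_t*|P_t*a|(x)\le P_{2t}*|a|(x)\lesssim r|x|^{-n-1}.
\]
If $t>r$, cancellation gives $|P_t*a|\lesssim(r/t)P_t$, so
\[
P_t*|P_t*a|(x)\lesssim(r/t)P_{2t}(x)\lesssim r|x|^{-n-1}.
\]
Hence $\|\mathcal Na\|_{L^1}\lesssim1$.
\end{proof}

The next lemma needs no constraint on $h$. It says that at most points and scales, an integrable field stays close to a real line.

\begin{lemma}\label{l:defect}
Let $h\in H^1$ be $\R^N$-valued. Put $h_j=P_{2^{-j}}*h$ and
\[
g_j(x)=\min_{v\in S^{N-1}}P_{2^{-j}}*|\pi_vh_j|(x).
\]
Then $\big\|(\sum_jg_j^2)^{1/2}\big\|_{L^1}\lesssim\|h\|_{L^1}^{1/2}\|h\|_{H^1}^{1/2}$.
\end{lemma}

\begin{proof}
Since $h_{j-1}=P_{2^{-j}}*h_j$, the function $d_j=P_{2^{-j}}*|h_j|-|h_{j-1}|$ is nonnegative. Its integral is $\|h_j\|_{L^1}-\|h_{j-1}\|_{L^1}$, and therefore $\sum_j\int d_j\le\|h\|_{L^1}$.

Given $x$ and $j$, choose a unit vector $v$ with $v\cdot h_{j-1}(x)=|h_{j-1}(x)|$. Then
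\[
d_j(x)=P_{2^{-j}}*(|h_j|-v\cdot h_j)(x).
\]
For $p\in\R^N$ we have $|\pi_vp|^2=|p|^2-(v\cdot p)^2\le2|p|(|p|-v\cdot p)$. The Cauchy--Schwarz inequality gives $g_j(x)^2\le2d_j(x)\mathcal Nh(x)$. Summing in $j$ and using Cauchy--Schwarz again,
\[
\Big\|\Big(\sum_jg_j^2\Big)^{1/2}\Big\|_{L^1}\le\Big(2\sum_j\int d_j\Big)^{1/2}\|\mathcal Nh\|_{L^1}^{1/2}.
\]
Now apply Lemma \ref{l:maximal}.
\end{proof}

\begin{theorem}\label{t:hardy}
If $E$ is regular and $\Lambda(E)=\{0\}$, then $\|E(D)u\|_{H^1}\lesssim\|E(D)u\|_{L^1}$ for all $u\in\S_0$.
\end{theorem}

\begin{proof}
Take $Q$ from Lemma \ref{l:regular}. Then $Q(\xi)v\ne0$ for all real unit vectors $v$, so
\[
Y_v(\xi)=\frac{v\,(Q(\xi)v)^*Q(\xi)}{|Q(\xi)v|^2}
\]
is smooth in $(v,\xi)$ and homogeneous of degree zero in $\xi$. We have $Y_vE=0$ and $Y_vv=v$. The latter gives
\begin{equation}\label{identity}
I=(I-Y_v)\pi_v+Y_v.
\end{equation}

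Let $h=E(D)u$, and define $k_v$ by $\widehat{k_v}(\xi)=\widehat\psi(\xi)e^{|\xi|}(I-Y_v(\xi))$. These kernels are bounded in the Schwartz class, so $|k_v|\lesssim P_1$ uniformly in $v$. By \eqref{identity}, for every $v$,
\[
\Delta_jh=2^{jn}k_v(2^j\cdot)*\pi_vh_j.
\]
Choosing the best $v$ at each point gives $|\Delta_jh|\lesssim g_j$. By \eqref{H1} and Lemma \ref{l:defect}, $\|h\|_{H^1}\lesssim\|h\|_{L^1}^{1/2}\|h\|_{H^1}^{1/2}$. The $H^1$ norm is finite because $h\in\S_0$, and the theorem follows.
\end{proof}

\section{Necessary and Sufficient Conditions for Domination}

\begin{theorem}\label{t:main}
Let $A$ and $B$ be systems of order $\nu\in\R$, and assume that $\Pi A$ is regular.
\begin{enumerate}
\item $B\prec A$ if and only if $B=LA+M\Pi A$ for a constant real matrix $L$ and a system $M$ of order zero.
\item $\|B(D)u\|_{H^1}\lesssim\|A(D)u\|_{L^1}$ on $\S_0$ if and only if $B=M\Pi A$ for a system $M$ of order zero.
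\item $A$ is rigid if and only if $\Pi A=0$.
\end{enumerate}
The hypothesis holds if $n=2$ and $A$ is real-analytic. It also holds, for all $n$, if $A$ is rotation invariant in the sense that $A(g\xi)\sigma(g)=\rho(g)A(\xi)$ for some orthogonal representations $\rho,\sigma$ of $SO(n)$.
\end{theorem}

\begin{proof}
Since $\Lambda(\Pi A)=\{0\}$, Theorem \ref{t:hardy} gives
\[
\|M(D)\Pi A(D)u\|_{H^1}\lesssim\|\Pi A(D)u\|_{H^1}\lesssim\|\Pi A(D)u\|_{L^1}\le\|A(D)u\|_{L^1}.
\]
This proves sufficiency in (1) and (2). Conversely, Theorem \ref{t:reduction} gives $B-LA\prec\Pi A$, with $L=0$ in case (2). Then \eqref{pointwise} and Lemma \ref{l:regular} give $B-LA=M\Pi A$.

If $\Pi A\neq0$, the systems $m\Pi A$ with $m$ scalar of order zero form an infinite-dimensional space. They cannot all have the form $LA$, which proves (3).

If $A$ is real-analytic, so is $\Pi A$. If $A$ is rotation invariant, then by induction each $W_j$ is invariant under $\rho$. So $\Pi A$ is rotation invariant and has constant rank.
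\end{proof}

In the constant rank case the theorem splits $A$ into one part of each classical type.

\begin{corollary}
If $\Pi A$ has constant rank, then $A=A_H+A_R$, where $A_H$ and $A_R$ are systems of order $\nu$, $A_R$ is rigid, and
\[
\|A(D)u\|_{L^1}\approx\|A_H(D)u\|_{H^1}+\|A_R(D)u\|_{L^1}.
\]
\end{corollary}

\begin{proof}
Let $E=\Pi A$. Its Moore--Penrose inverse $E^+$ is smooth, and $K=I-E^+E$ is the projection onto $\ker E$. Put $A_H=AE^+E$ and $A_R=AK$. The equivalence follows from part (2) of Theorem \ref{t:main}. If $B\prec A_R$, then $B\prec A$, so $B=LA+ME$. Also $B(I-K)=0$ by \eqref{pointwise}. Hence $B=BK=LA_R$.
\end{proof}

\begin{remark}\label{r:sharp}
Some regularity is needed in Theorem \ref{t:main}. Let $n=2$, $\kappa(\xi)=\exp(-|\xi|^2/\xi_1^2)$, and $A=(\kappa,-i\kappa\operatorname{sgn}\xi_1)^T$. Then $\Lambda(A)=\{0\}$, so $\Pi A=A$. Take $a\neq0$ and $b$ to be real Schwartz functions on $\R$ with compact spectra, such that $\widehat a$ vanishes near $0$ and $\int b=1$. Then
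\[
f_\epsilon(x)=a(x_1)\,\epsilon^{-1}b(x_2/\epsilon)
\]
equals $\kappa(D)u_\epsilon$ for some $u_\epsilon\in\S_0$, and $\|A(D)u_\epsilon\|_{L^1}$ is bounded. But $f_\epsilon$ tends to a singular measure, so it is unbounded in $H^1$. Hence one of the systems $R_l\kappa$ is not dominated by $A$, although it has the form $M\Pi A$.
\end{remark}

\begin{remark}\label{r:complex}
Let $A$ be a smooth homogeneous symbol without the symmetry condition, acting on complex-valued functions. It becomes a system when $\C$ is identified with $\R^2$. Its wave cone consists of the $v\in\C^N$ for which $A(\xi_j)z_j\to v$ and $A(-\xi_j)z_j'\to v$ along some sequences. This cone is invariant under multiplication by $i$, so $\Pi$ is complex linear. If $B(D)$ is also complex linear, then $L$ and $M(D)$ may be replaced by their complex linear parts.
\end{remark}

\section{Applications}

\subsection{The Theorems of Ornstein and Uchiyama}

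If a system $A$ is even or odd, then $A(\xi)$ is real or purely imaginary. Its ranges are spanned by real vectors, so $\Pi A=0$ and $A$ is rigid. This contains Ornstein's theorem, with $B$ allowed to be nonlocal. At the other end, let $A=\theta$ be a nowhere vanishing column of complex multipliers. By Remark \ref{r:complex}, $\Lambda(\theta)=\{0\}$ exactly when Uchiyama's condition holds, and Theorem \ref{t:main} then gives his characterization of $H^1$. For a single real-analytic operator nothing lies in between.

\begin{corollary}
Let $T$ have a complex symbol $m$ that is homogeneous of degree zero and real-analytic on $S^{n-1}$. If $m(\xi)\ne m(-\xi)$ for all $\xi$, then $\|f\|_{L^1}+\|Tf\|_{L^1}\approx\|f\|_{H^1}$. Otherwise, and always when $n\ge3$, the only smooth homogeneous multipliers $S$ of order zero with $\|Sf\|_{L^1}\lesssim\|f\|_{L^1}+\|Tf\|_{L^1}$ are $S=aI+bT$ with $a,b\in\C$.
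\end{corollary}

\begin{proof}
Let $A=(1,m)^T$. In the first case $A$ has constant rank and $\Lambda(A)=\{0\}$. In the second, $m(\xi_0)=m(-\xi_0)=c$ for some $\xi_0$, so $(1,c)\in\Lambda(A)$. Hence $\Pi_1A=(m-c)e$ for a constant vector $e$. If this is not identically zero, analyticity gives a $\xi$ with $m(\xi)\ne c$ and $m(-\xi)\neq c$. Then $e\in\Lambda(\Pi_1A)$. In either event $\Pi A=0$. For $n\ge3$ the point $\xi_0$ exists by the Borsuk--Ulam theorem.
\end{proof}

\subsection{Riesz Transforms}

The identity and all $n$ Riesz transforms dominate every system of order zero. If one transform is omitted, no finite collection of products of the others can make up for it.

\begin{corollary}
Every system whose entries are real polynomials in $R_1,\dots,R_{n-1}$ is rigid. For example, for every $m\geq0$ the inequality
\[
\|R_1^{m+1}f\|_{L^1}\lesssim\|f\|_{L^1}+\|R_1f\|_{L^1}+\dots+\|R_1^mf\|_{L^1}
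\]
is false.
\end{corollary}

\begin{proof}
The reduced system is again of the form $E=q(R_1,\dots,R_{n-1})$, where $q$ is a matrix of real polynomials. Suppose that $q\ne0$, and let $q_d$ be its nonzero homogeneous part of lowest degree. Choose real $\eta$ and $z$ with $q_d(\eta)z\ne0$, and put $\xi_t=(t\eta,\sqrt{1-t^2|\eta|^2})$. As $t\to0$,
\[
(-it)^{-d}E(\xi_t)z\to q_d(\eta)z.
\]
This contradicts $\Lambda(E)=\{0\}$. So $\Pi A=0$, and Theorem \ref{t:reduction} applies.
\end{proof}

\subsection{The Fefferman--Stein Decomposition}

Every $b\in BMO$ can be written as $g_0+\sum R_lg_l$ with bounded $g_0,\dots,g_n$. If $(g_1,\dots,g_n)$ could always be taken to be a gradient $\nabla\varphi$, we would have $b=g_0+|\nabla|\varphi$ with $\varphi$ Lipschitz. This is so on the line, but in no higher dimension.

\begin{corollary}
There is a field $f\in L^1(\R^n;\R^n)$ such that $R\cdot f=\sum R_lf_l$ belongs to $L^1$ but not to $H^1$. There is also a $b\in BMO(\R^n)$ that is not of the form $g_0+|\nabla|\varphi$, modulo constants, with $g_0$ bounded and $\varphi$ Lipschitz.
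\end{corollary}

\begin{proof}
Let $A(D)f=(f,R\cdot f)$. For $z\in\R^n$ and $\xi\perp z$ we have $A(\xi)z=(z,0)$, so $W_1\supset\R^n\times\{0\}$. At most one coordinate remains, and the next step removes it. Thus $\Pi A=0$. By Theorem \ref{t:reduction}, the set
\[
X=\{R\cdot f:\ f\in\S_0,\ \|f\|_{L^1}+\|R\cdot f\|_{L^1}\le1\}
\]
is unbounded in $H^1$. The first claim follows from the closed graph theorem.

By the uniform boundedness principle, some $b\in BMO$ is unbounded on $X$. Suppose that $b=g_0+R\cdot\nabla\varphi$. For $f\in\S_0$ the field $f+R(R\cdot f)$ is divergence free, so
\[
\langle b,R\cdot f\rangle=\langle g_0,R\cdot f\rangle+\langle\nabla\varphi,f\rangle.
\]
This is bounded on $X$, a contradiction.
\end{proof}

\subsection{Pseudodifferential Operators}

Finally we treat operators of non-convolution type. Let $\T^n=\R^n/2\pi\Z^n$. Suppose that $A(x,\xi)$ and $B(x,\xi)$ are smooth on $\T^n\times(\R^n\setminus\{0\})$ and are systems of order $\nu$ for each $x$. Put
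\[
A(x,D)u=\sum_{m\ne0}A(x,m)\widehat u(m)e^{im\cdot x},
\]
and let $\Pi_x$ be the projection associated with $A(x,\cdot)$. For real $u\in C^\infty(\T^n)$ with mean zero, consider the estimate
\begin{equation}\label{variable}
\|B(x,D)u\|_{L^1}\le C\big(\|A(x,D)u\|_{L^1}+\|u\|_*\big),
\end{equation}
where $\|u\|_*=\||\nabla|^{\nu-1/2}u\|_{L^1}$. This last term absorbs all operators of order $\nu-1$, so the next theorem applies to classical pseudodifferential operators through their principal symbols.

\begin{theorem}
If \eqref{variable} holds, there is a bounded family of real matrices $L(x)$ such that
\begin{equation}\label{criterion}
B(x,\xi)z=L(x)A(x,\xi)z\quad\text{whenever}\quad\Pi_xA(x,\xi)z=0.
\end{equation}
The converse is true if $E(x,\xi)=\Pi_xA(x,\xi)$ is smooth and has constant rank.
\end{theorem}

\begin{proof}
Take $\nu=0$. Given $u\in\S_0$ and $x_0$, test \eqref{variable} on the periodization $u_\epsilon$ of $\epsilon^{-n}u((x-x_0)/\epsilon)$. Then $\|u_\epsilon\|_*=O(\epsilon^{1/2})$ and
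\[
\|A(x,D)u_\epsilon\|_{L^1(\T^n)}\to\|A(x_0,D)u\|_{L^1(\R^n)},
\]
and likewise for $B$. So the frozen systems satisfy \eqref{main} with the same $C$. Theorem \ref{t:reduction} and \eqref{pointwise} give \eqref{criterion}, with $\|L(x)\|\le2C\sqrt N$.

For the converse we use three standard facts about order-zero symbols $S$ and $S'$ of the present type; see \cite{G,St}. Their constants depend on finitely many derivatives of the symbols.
\begin{itemize}
\item $S(x,D)$ is bounded on $H^1(\T^n)$.
\item $S(x,D)S'(x,D)-(SS')(x,D)$ has order $-1$, so its value at $u$ has $H^1$ norm $\lesssim\|u\|_*$.
\item For $j\ge1$, the commutator $[S(x,D),\Delta_j]$ has norm $O(2^{-j})$ on $L^1$.
\end{itemize}
On the torus, $\|h\|_{H^1}\approx\|h\|_{L^1}+\|(\sum_{j\ge1}|\Delta_jh|^2)^{1/2}\|_{L^1}$. Lemma \ref{l:maximal} holds there by periodizing atoms, and Lemma \ref{l:defect} holds for $j\ge1$ with the same proof.

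Let $h=E(x,D)u$. Let $Q(x,\xi)$ be the projection onto $(\Ran E(x,\xi))^\perp$, and define $Y_v(x,\xi)$ as in Theorem \ref{t:hardy}. Apply \eqref{identity} to $\Delta_jh$ and estimate the first term as before. This gives
\[
|\Delta_jh(x)|\lesssim g_j(x)+\sup_{v\in S^{N-1}}|Y_v(x,D)\Delta_jh(x)|.
\]
By Sobolev embedding in $v$, the supremum is controlled by finitely many integrals $\int_{S^{N-1}}|Z_v(x,D)\Delta_jh(x)|\,dv$, where $Z_v$ is a $v$-derivative of $Y_v$ of order at most $N$. Since $Z_vE=0$, the facts above give, uniformly in $v$,
\[
\Big\|\Big(\sum_{j\ge1}|Z_v(x,D)\Delta_jh|^2\Big)^{1/2}\Big\|_{L^1}\lesssim\|Z_v(x,D)h\|_{H^1}+\|h\|_{L^1}\lesssim\|u\|_*+\|h\|_{L^1}.
\]
Minkowski's inequality and Lemma \ref{l:defect} now yield
\[
\|h\|_{H^1}\lesssim\|h\|_{L^1}^{1/2}\|h\|_{H^1}^{1/2}+\|h\|_{L^1}+\|u\|_*.
\]
We absorb the first term and use $|h|\le|A(x,D)u|$. For every order-zero symbol $S$ we then have
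\begin{equation}\label{last}
\|(SE)(x,D)u\|_{L^1}\lesssim\|h\|_{H^1}+\|u\|_*\lesssim\|A(x,D)u\|_{L^1}+\|u\|_*.
\end{equation}

Condition \eqref{criterion} says that $B=BE^+E+L(x)(A-AE^+E)$. Hence, pointwise,
\[
|B(x,D)u|\lesssim|(BE^+E)(x,D)u|+|A(x,D)u|+|(AE^+E)(x,D)u|.
\]
Applying \eqref{last} with $S=BE^+$ and $S=AE^+$ proves \eqref{variable}.
\end{proof}

\end{document}
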